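# Rosendal's dichotomy with several parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smythe parametrized Rosendal's dichotomy for block sequences by one perfect set, relative to a strategic $(p^+)$-family. We parametrize it by any finite product of perfect sets, relative to an arbitrary $(p^+)$-family. The number of parameters is optimal: over every countable field with more than two elements, the dichotomy fails for infinite products. We also prove in ZFC that every $(p^+)$-family is strategic, and that $(p^+)$-filters are preserved by finite products and countable support iterations of Sacks forcing. This answers four of the five questions in Smythe's paper.

## 1. Introduction

### Setting

Let $E$ be a vector space with basis $(e_n)_{n\in\omega}$ over a countable, possibly finite, field $K$. For $v\in E^\times=E\setminus\{0\}$, let $\min v$ and $\max v$ be the extreme points of the support of $v$. Write $v<w$ if $\max v<\min w$. A *block sequence* is a sequence $x_0<x_1<\cdots$. The Polish space of infinite block sequences is $E^{[\infty]}$, and the set of finite ones is $E^{[<\infty]}$.

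Let $\langle X\rangle$ be the set of **nonzero** vectors in the span of $X$. Let $X{\restriction}n$ consist of the first $n$ terms of $X$, and let $X/m$ be the tail of $X$ supported above $m$. Write $Y\preceq X$ if $\langle Y\rangle\subseteq\langle X\rangle$, and $Y\preceq^*X$ if $Y/m\preceq X$ for some $m$. A set $A\subseteq E^\times$ is *asymptotic below $X$* if it meets $\langle Y\rangle$ for every $Y\preceq X$.

In the *asymptotic game* $F[X]$, player I plays integers $m_n$ and II answers with $y_n\in\langle X/m_n\rangle$. In the *Gowers game* $G[X]$, player I plays $Y_n\preceq X$ and II answers with $y_n\in\langle Y_n\rangle$. In both games the *outcome* $(y_n)$ must be a block sequence.

A *family* is a nonempty set $\mathcal H\subseteq E^{[\infty]}$ closed upwards under $\preceq^*$. Put $\mathcal H{\restriction}X=\{Y\in\mathcal H:Y\preceq X\}$. A family is a *filter* if any two members have a $\preceq$-lower bound in it. Following [S1, S3], a family $\mathcal H$ is:

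- a *$(p)$-family* if every $\preceq$-decreasing sequence $(X_n)_{n\in\omega}$ in $\mathcal H$ has a $\preceq^*$-lower bound in $\mathcal H$;
- *full* if for all $A\subseteq E^\times$ and $X\in\mathcal H$ there is $Y\in\mathcal H{\restriction}X$ such that $A$ misses $\langle Y\rangle$ or is asymptotic below $Y$ (this is the form in [S3, Lemma 3.4]);
- a *$(p^+)$-family* if it is a full $(p)$-family;
- *strategic* if, for each $X\in\mathcal H$, every strategy for II in $G[X]$ has an outcome in $\mathcal H$.

Perfect sets are nonempty throughout, and $\mathbb A_t=\{Y:(t,Y)\in\mathbb A\}$.

### Previous results

Rosendal [Ro] proved the following for $\mathcal H=E^{[\infty]}$, and Smythe proved it in general.

**Theorem 1.1** ([S1, Theorem 1.1]). *Let $\mathcal H$ be a $(p^+)$-family, $X\in\mathcal H$, and $\mathbb A\subseteq E^{[\infty]}$ analytic. There is $Y\in\mathcal H{\restriction}X$ such that I has a strategy in $F[Y]$ for playing out of $\mathbb A$, or II has a strategy in $G[Y]$ for playing into $\mathbb A$.*

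To my knowledge, the best parametrized version over general fields is the main theorem of [S3].

**Theorem 1.2** ([S3, Theorem 1.7]). *Let $\mathcal H$ be a strategic $(p^+)$-family and $\mathbb A\subseteq\mathbb R\times E^{[\infty]}$ analytic. There are a perfect $P$ and $X\in\mathcal H$ such that I has one strategy in $F[X]$ playing out of $\mathbb A_t$ for all $t\in P$, or for each $t\in P$, II has a strategy in $G[X]$ for playing into $\mathbb A_t$.*

Smythe also proved that a strategic $(p^+)$-filter generates a strong $(p^+)$-filter after adding one Sacks real. Here a filter $\mathcal F$ is *strong* if, given $X_{\vec x}\in\mathcal F$ for $\vec x\in E^{[<\infty]}$, some $Z\in\mathcal F$ satisfies $(z_i)_{i\ge n}\preceq X_{Z\restriction n}$ for all $n$. It was known that $(p^+)$-filters are strong when $K$ is finite [S2, Corollary 4.5]. It was also known that strong $(p^+)$-filters are strategic if there is a measurable cardinal [S3, Theorem 8.3], a result credited there to the referee.

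When $|K|=2$, Hindman's theorem provides a pigeonhole principle. In that case Zheng [Z1, Z2] obtained parametrization by countably many perfect sets, and preservation by products and iterations of Sacks forcing. Kawach [Ka] obtained parametrizations by countably many perfect sets for Gowers' spaces $\mathrm{FIN}_k$ and $\mathrm{FIN}_{\pm k}$.

### New results

All of the following are theorems of ZFC.

**Theorem A.** *Let $\mathcal H$ be a $(p^+)$-family and $X_0\in\mathcal H$. Let $1\le d<\omega$, let $Q_0,\dots,Q_{d-1}\subseteq\mathbb R$ be perfect, and let $\mathbb A\subseteq\mathbb R^d\times E^{[\infty]}$ be analytic. There are $X\in\mathcal H{\restriction}X_0$ and perfect sets $P_i\subseteq Q_i$ such that, with $P=\prod_{i<d}P_i$, one of the following holds.*

1. *I has one strategy in $F[X]$ playing out of $\mathbb A_t$ for all $t\in P$.*
2. *For each $t\in P$, II has a strategy $\alpha_t$ in $G[X]$ for playing into $\mathbb A_t$. Moreover, each move $\alpha_t(Y_0,\dots,Y_n)$ depends continuously on $(t,Y_0,\dots,Y_n)$.*

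A single strategy for II cannot be obtained in general, even for $d=1$ [S3, Example 6.1].

**Theorem B.** *Every $(p^+)$-family is strategic, and every $(p^+)$-filter is strong.*

**Theorem C.** *Let $|K|>2$. There is a clopen set $\mathbb A\subseteq(2^\omega)^\omega\times E^{[\infty]}$ with the following property. For every $X\in E^{[\infty]}$ and every product $P=\prod_{n\in\omega}P_n$ of perfect sets, there is $t\in P$ such that I has no strategy in $F[X]$ for playing out of $\mathbb A_t$, and II has no strategy in $G[X]$ for playing into $\mathbb A_t$. There is a Borel subset of $\mathbb R^\omega\times E^{[\infty]}$ with the same property.*

A forcing *preserves* a $(p^+)$-filter $\mathcal F$ if it forces that the upward closure $\overline{\mathcal F}$ is a $(p^+)$-filter. By Theorem B, $\overline{\mathcal F}$ is then strong and strategic.

**Theorem D.** *Let $\mathcal F$ be a $(p^+)$-filter.*

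1. *Every finite product of Sacks forcing preserves $\mathcal F$.*
2. *A countable support iteration of proper forcings, each preserving the filter generated by $\mathcal F$, preserves $\mathcal F$. In particular, iterated Sacks forcing of any length preserves $\mathcal F$.*
3. *If $|K|>2$, no countable support product of infinitely many copies of Sacks forcing preserves $\mathcal F$.*

These results answer Questions 1, 3, 4 and 5 of [S3]. The hypothesis "strategic" can be dropped (Question 1), and iterations preserve the filters (Question 3). Questions 4 and 5, on infinite products, have negative answers, although positive answers were expected there. Question 2, which asks for an Ellentuck-style proof, is not addressed: our proof of Theorem A uses forcing and absoluteness.

## 2. Preliminaries

We use standard facts from [Je] and [Ke], including Mostowski and Shoenfield absoluteness. Vectors are regarded as hereditarily finite sets. Fix an injection $\#:E^{[<\infty]}\to\omega$, and apply it also to single vectors.

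The statement "$A$ is asymptotic below $X$" is $\Pi^1_1$. It passes from $X$ to every $Y\preceq^*X$.

Let $\mathcal F$ be a $(p^+)$-filter. Every countable subset of $\mathcal F$ has a $\preceq^*$-lower bound in $\mathcal F$. Call $A\subseteq E^\times$ *positive* if it meets $\langle X\rangle$ for all $X\in\mathcal F$. By fullness, every positive set is asymptotic below some member of $\mathcal F$.

For $\sigma:E^{[<\infty]}\to\omega$, call $Y$ *$\sigma$-sparse* if $\min y_n>\sigma(Y{\restriction}n)$ for all $n$. A strategy for I in $F[X]$ is such a function $\sigma$, and its outcomes are exactly the $\sigma$-sparse $Y\preceq X$.

**Lemma 2.1** (cf. [S1, Lemma 5.4]). *If $\mathcal H$ is a $(p^+)$-family and $X\in\mathcal H$, then some forcing extension with no new reals has a $(p^+)$-filter $\mathcal F\subseteq\mathcal H$ containing $X$.*

*Proof.* Force with $(\mathcal H,\preceq^*)$ below $X$. Passing to tails shows that this forcing is $\sigma$-closed and that the generic set $\mathcal F$ is a filter in our sense. It is full by density.

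Every countable sequence $(X_n)$ from $\mathcal F$ lies in $V$. If $Y$ forces that all $X_n$ are in $\mathcal F$, choose $Y\succeq^*Y_0\succeq^*Y_1\succeq^*\cdots$ in $\mathcal H$ with $Y_n\preceq^*X_n$. A lower bound of the $Y_n$ forces that $(X_n)$ has a $\preceq^*$-lower bound in $\mathcal F$. ∎

## 3. Every $(p^+)$-family is strategic

**Proposition 3.1.** *Let $\mathcal H$ be a full family, $X\in\mathcal H$, and $f:E^\times\to\omega$. There is $Z\in\mathcal H{\restriction}X$ with $f(z_n)<\min z_{n+1}$ for all $n$.*

For $(p^+)$-filters over finite fields this is essentially in [S2, §4]. Over infinite fields, the difficulty is that $f(v)$ need not be bounded in terms of the support of $v$.

*Proof.* Pull $\mathcal H$ and $f$ back along the linear map $e_n\mapsto x_n$, which does not decrease $\min$. This lets us assume $X=(e_n)$.

A *segment* of $v$ is a nonzero restriction of $v$ to an interval of coordinates. Let $\hat v$ be the scalar multiple of $v$ whose first nonzero coefficient is $1$. Define $r(v)$ as follows.

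- If $K$ is finite, $r(v)$ is the maximum of $\max v$ and all $f(u)$ with $\max u\le\max v$.
- If $K$ is infinite, $r(v)$ is the maximum of $\max v$ and all $f(\hat u)$ and $\#(\hat u)$, where $u$ is a segment of $v$.

In both cases $r$ is invariant under nonzero scalars, $r(v)\ge f(\hat v)$, and $r(u)\le r(v)$ for every segment $u$ of $v$.

Call a decomposition $v=u_0+\dots+u_k$ into nonzero vectors *separated* if $r(u_i)<\min u_{i+1}$ for all $i<k$. Call $v$ *indecomposable* if it has no such decomposition with $k>0$. By monotonicity of $r$, the common refinement of two separated decompositions is separated. So $v$ has a finest one, and this is its unique separated decomposition into indecomposable vectors. Call its terms the *atoms* of $v$, and let $\ell(v)$ be the last atom.

Call a block sequence $Y$ *separated* if $r(\ell(y_n))<\min y_{n+1}$ for all $n$. In that case the atoms of $\sum\lambda_ny_n$ are the atoms of its nonzero summands. Every block sequence has a separated subsequence.

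It suffices to find a separated $Y\in\mathcal H$. Indeed, let $Z$ list, in order, the vectors $\hat u$ for all atoms $u$ of all the $y_n$. Then $Y\preceq Z$, so $Z\in\mathcal H$, and $f(z_n)\le r(z_n)<\min z_{n+1}$.

*Case 1: $K$ is finite.* Let $A$ be the set of vectors with an odd number of atoms. Any block sequence has a separated subsequence $(v_n)$ whose numbers of atoms all have the same parity, and then $\langle(v_{2n}+v_{2n+1})_n\rangle$ misses $A$. Thus $A$ is asymptotic below no block sequence. By fullness, $\langle Y\rangle$ misses $A$ for some $Y\in\mathcal H$.

Suppose $r(\ell(y_n))\ge\min y_{n+1}$. Since $r(v)$ depends only on $\max v$, the atoms of $y_n+y_{n+1}$ are obtained by merging the last atom of $y_n$ with the first atom of $y_{n+1}$. Their number is odd, a contradiction. So $Y$ is separated.

*Case 2: $K$ is infinite.* Fix a bijection $\nu:K\setminus\{0\}\to\omega$. Let $h(u)$ be the maximum of $\nu(b/a)$ over consecutive nonzero coefficients $a,b$ of $u$, with $h(u)=0$ if there are none. For $i<2$, put
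$$A_i=\{v:h(\ell(v))\equiv i\pmod 2\}.$$
Any block sequence has a separated subsequence contained in one $A_i$, and the span of that subsequence misses $A_{1-i}$. So $A_0$ and $A_1$ are never asymptotic below the same sequence. Applying fullness twice gives $Y\in\mathcal H$ such that $h(\ell(v))$ has constant parity on $\langle Y\rangle$.

Suppose $r(u)\ge\min w$, where $u=\ell(y_n)$ and $w=y_{n+1}$. Let $be_j$ be the first term of $w$, and let $a$ be the last nonzero coefficient of $u$. The normalizations of the vectors $u+\lambda be_j$ are pairwise distinct. Hence $r(u+\lambda be_j)>\max w$ for all but finitely many $\lambda\ne0$.

For such $\lambda$, the vector $u+\lambda w$ is indecomposable. To see this, consider the first term $u_0$ of a nontrivial separated decomposition.

- It cannot be a proper initial segment of $u$, since $u$ is indecomposable.
- It cannot equal $u$, since $r(u)\ge\min w$.
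- It cannot properly extend $u$, since then $r(u_0)>\max w$.

Therefore $\ell(y_n+\lambda y_{n+1})=u+\lambda w$. But $h(u+\lambda w)=\nu(\lambda b/a)$ for all but finitely many $\lambda$, so both parities occur on $\langle Y\rangle$. This contradiction shows that $Y$ is separated. ∎

**Corollary 3.2.** *If $\mathcal H$ is full, $X\in\mathcal H$, and $\sigma:E^{[<\infty]}\to\omega$, then $\mathcal H{\restriction}X$ contains a $\sigma$-sparse sequence.*

*Proof.* Let $f(v)$ be the maximum of $\#(v)$ and the finitely many values $\sigma(u_0,\dots,u_{k-1},v)$ with $k\ge0$ and $\#(u_i)<\min v$ for all $i<k$. Apply Proposition 3.1 below $X/\sigma(\emptyset)$ to obtain $Z$. For $i<n$ we have $\#(z_i)\le f(z_i)<\min z_n$. Hence $\sigma(z_0,\dots,z_n)\le f(z_n)<\min z_{n+1}$. ∎

**Proof of Theorem B.** Let $\mathcal H$ be a $(p^+)$-family, $X\in\mathcal H$, and $\alpha$ a strategy for II in $G[X]$.

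We build a tree $T\subseteq E^{[<\infty]}$, attaching to each node $\vec x$ a position consistent with $\alpha$ in which II has played $\vec x$. Start with the empty position. Put $\vec x^\frown v$ in $T$ if $\min v>\#(\vec x)$ and $v$ is the answer of $\alpha$ to some move of I from the position attached to $\vec x$. Choose one such move to define the new position.

Every infinite branch of $T$ is an outcome of $\alpha$. Every successor set of $T$ is asymptotic below $X$, since I may play any $Y/\#(\vec x)$ with $Y\preceq X$. Consequently the set $[T]$ of branches has a member below every $Y\preceq X$.

We claim that
$$\mathbb D=\{Z:\exists Y\in[T]\ (Z\preceq Y)\}$$
is closed. Suppose $Z^k\to Z$ and $Z^k\preceq Y^k\in[T]$. For fixed $n$ and large $k$,
$$\#(Y^k{\restriction}n)<\min y^k_n\le\min z^k_n=\min z_n.$$
Thus $Y^k{\restriction}n$ takes only finitely many values as $k$ varies. After passing to a subsequence, $Y^k$ converges to some $Y\in[T]$. For each $n$ and all large $k$, the vector $z_n$ lies in the span of the first $\max z_n+1$ terms of $Y^k$. So $Z\preceq Y$, proving the claim.

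For no $Y\preceq X$ can II play out of $\mathbb D$ in $G[Y]$, since I can repeatedly play a branch of $T$ below $Y$. Apply Theorem 1.1 to the open complement of $\mathbb D$. It gives $Y\in\mathcal H{\restriction}X$ and a strategy for I in $F[Y]$ for playing into $\mathbb D$. By Corollary 3.2, this strategy has an outcome $Z\in\mathcal H$. A branch of $T$ above $Z$ is then an outcome of $\alpha$ in $\mathcal H$.

Finally, let $(X_{\vec x})$ be members of a $(p^+)$-filter. Take a $\preceq^*$-lower bound $X$ in the filter, and choose $\sigma$ with $X/\sigma(\vec x)\preceq X_{\vec x}$. Corollary 3.2 now shows that the filter is strong. ∎

**Corollary 3.3** (cf. [S3, Lemma 3.6]). *Let $\mathcal F$ be a $(p^+)$-filter, and let $\mathbb D$ be analytic and $\preceq$-downward closed. If $\mathbb D$ has a member below each $X\in\mathcal F$, then $\mathcal F\cap\mathbb D\ne\emptyset$.*

*Proof.* For $X\in\mathcal F$, player I cannot play out of $\mathbb D$ in $F[X]$, since II can stay inside a member of $\mathbb D$. Apply Theorem 1.1 and then Theorem B. ∎

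## 4. Finitely many parameters

Fix $1\le d<\omega$, put $\Delta=(2^\omega)^d$, and let $\mathbb A\subseteq\Delta\times E^{[\infty]}$ be analytic. Write $\mathbb A$ as the projection of a $G_\delta$ set $\mathbb B\subseteq\Delta\times E^{[\infty]}\times2^\omega$. In forcing extensions, these sets are interpreted using a fixed code for $\mathbb B$.

A *certificate* for $(t,X)$ is an object of one of two types.

**(I)** A function $\sigma:E^{[<\infty]}\to\omega$ such that no $\sigma$-sparse $Y\preceq X$ belongs to $\mathbb A_t$.

**(II)** A set $T$ of pairs $(\vec x,s)$, with $\vec x\in E^{[<\infty]}$ and $s\in2^{|\vec x|}$, such that:

- $(\emptyset,\emptyset)\in T$;
- for each $(\vec x,s)\in T$, the set $\{v:\exists\varepsilon\ (\vec x^\frown v,s^\frown\varepsilon)\in T\}$ is asymptotic below $X$;
- $(t,Y,b)\in\mathbb B$ whenever $(Y{\restriction}n,b{\restriction}n)\in T$ for all $n$.

Code all such functions and sets of pairs as points of a closed set $W\subseteq\omega^\omega$, with the first digit recording the type. The relation "$w$ is a certificate for $(t,X)$" is $\mathbf\Pi^1_1$.

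A certificate for $(t,X)$ is also one for $(t,Y)$ if $Y\preceq X$. If only $Y\preceq^*X$, then $(t,Y)$ still has a certificate: in type (I), add a large constant to $\sigma$.

The next lemma is Rosendal's theorem with witnesses. Its proof uses unfolding and determinacy, in the spirit of de Rancourt [dR].

**Lemma 4.1.** *For all $t$ and $X$, there is $Y\preceq X$ such that $(t,Y)$ has a certificate.*

*Proof.* By Lemma 2.1 we may assume that $X$ belongs to a $(p^+)$-filter $\mathcal F$. Consider the game in which I plays $X_n\in\mathcal F$ and II answers with $z_n\in\langle X_n\rangle$ and $b_n\in2$, the $z_n$ forming a block sequence. II wins if $(t,Z,b)\in\mathbb B$. This game is determined by Borel determinacy [Ke, §20].

Suppose I has a winning strategy $\tau$, regarded as a function of II's previous moves $(\vec x,s)$. Choose $Y\in\mathcal F{\restriction}X$ that is $\preceq^*$-below its countably many values. Choose $\sigma(\vec x)$ so that $Y/\sigma(\vec x)\preceq\tau(\vec x,s)$ for each of the finitely many relevant $s$. If $Z\preceq Y$ is $\sigma$-sparse, then $(Z,b)$ is a legal play against $\tau$ for every $b$. Hence $Z\notin\mathbb A_t$, and $\sigma$ is a certificate.

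Suppose II has a winning strategy. Build a tree $T$ of her possible answers, attaching one position to each node as in the proof of Theorem B. Its branches are winning for II. At each node, the set of possible next vectors is positive, and so is asymptotic below some member of $\mathcal F$. Choose $Y\in\mathcal F{\restriction}X$ that is $\preceq^*$-below these countably many members. Then $T$ is a certificate for $(t,Y)$. ∎

Let $\Phi(X)$ be the following statement.

> There are continuous injections $\rho_i:2^\omega\to2^\omega$ for $i<d$, and a continuous $w:\Delta\to W$, such that $w(z)$ is a certificate for $((\rho_i(z_i))_{i<d},X)$ for every $z\in\Delta$.

The function spaces involved are Polish, so $\Phi$ is $\mathbf\Sigma^1_2$. It is downward closed under $\preceq$.

**Proposition 4.2.** *For every $X_0$ there is $X\preceq X_0$ satisfying $\Phi(X)$.*

We first obtain certificates on a very large cube in a ccc extension. We then extract a perfect cube in $V$. The extraction uses Morley's method and adapts the splitting arguments of Shelah [Sh] and Kubiś–Shelah [KS].

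*Proof.* Let $S$ be the Shoenfield tree of the $\mathbf\Pi^1_1$ relation "$X\in E^{[\infty]}$, $X\preceq X_0$, and $w$ is a certificate for $(t,X)$". In $V$ and in every extension preserving $\omega_1$, this relation holds exactly when
$$\exists h\in\omega_1^{\,\omega}\ \forall n\quad(t{\restriction}n,X{\restriction}n,w{\restriction}n,h{\restriction}n)\in S.$$
Put $\mu=2^{\aleph_1}$ and $\kappa=\beth_{\mu^+}$, computed in $V$. Let $\mathbb P$ be a ccc forcing that forces $\mathrm{MA}_\kappa$, Martin's axiom for $\kappa$ dense sets.

*Step 1: a large cube.* Work in the extension. Every $\preceq^*$-decreasing sequence $(X_\xi)_{\xi<\eta}$ with $\eta\le\kappa$ has a $\preceq^*$-lower bound. To see this, apply $\mathrm{MA}_\kappa$ to the $\sigma$-centered poset of pairs $(\vec x,a)$ with $a\subseteq\eta$ finite. An extension enlarges $a$ and appends to $\vec x$ only vectors from $\bigcap_{\xi\in a}\langle X_\xi\rangle$.

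Choose distinct $r_\alpha\in2^\omega$ for $\alpha<\kappa$. Using Lemma 4.1 and these lower bounds, treat all $d$-tuples of the $r_\alpha$ in a recursion of length $\kappa$. We obtain a single $X\preceq X_0$ such that, for each increasing $\bar\alpha\in\kappa^d$, there are $w_{\bar\alpha}$ and $h_{\bar\alpha}$ with
$$((r_{\alpha_i})_{i<d},X,w_{\bar\alpha},h_{\bar\alpha})\in[S].$$
Fix names for all these objects.

*Step 2: patterns.* For $u=\{\alpha_0<\dots<\alpha_{k-1}\}\subseteq\kappa$ and $n\in\omega$, the *pattern* $\pi(u,n)$ has $k$ *columns* and *depth* $n$. It records:

- the sequence $X{\restriction}n$;
- in column $i$, the string $r_{\alpha_i}{\restriction}n$;
- for each increasing $d$-tuple of columns, the corresponding pair $(w_{\bar\alpha}{\restriction}n,h_{\bar\alpha}{\restriction}n)$.

It does not record the ordinals $\alpha_i$. Thus all possible patterns lie in a ground model set of size $\aleph_1$. We can restrict a pattern by deleting columns and truncating to a smaller depth.

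From now on work in $V$. Let $c(u)$ be the set of patterns $p$ such that, for some $n$, some condition forces $\pi(u,n)=p$. The coloring $c$ has at most $\mu$ values, all nonempty.

There are sets $\Gamma_k$, for $k\ge1$, with the following property:

$(*)$ For every $k$ and every cardinal $\lambda<\kappa$, there is $H\subseteq\kappa$ of size at least $\lambda$ such that $c(u)=\Gamma_j$ whenever $1\le j\le k$ and $u\in[H]^j$.

Indeed, suppose $\Gamma_1,\dots,\Gamma_k$ have been chosen, where $k\ge0$. For each $\lambda\in[\mu,\kappa)$, apply the Erdős–Rado theorem $\beth_k(\lambda)^+\to(\lambda^+)^{k+1}_\lambda$ inside a sufficiently large set witnessing $(*)$ for $k$. This gives a subset of size $\lambda^+$ on whose $(k+1)$-element subsets $c$ is constant. Since $\operatorname{cf}\kappa=\mu^+$, one constant value occurs for unboundedly many $\lambda$. Take it as $\Gamma_{k+1}$.

*Step 3: doubling a column.* Let $p\in\Gamma_k$ have depth $n$, and let $i<k$. We claim that there is $q\in\Gamma_{k+1}$ of depth greater than $n$ such that:

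- the strings in its columns are pairwise distinct;
- deleting either column $i$ or column $i+1$, and truncating to depth $n$, gives $p$.

Take $H$ of size at least $\aleph_2$ witnessing $(*)$ for $k+1$. Choose $u\in[H]^{k-1}$ such that uncountably many $\beta\in H\setminus u$ occupy position $i$ in $u\cup\{\beta\}$. For each such $\beta$, some condition forces $\pi(u\cup\{\beta\},n)=p$. By the ccc, the conditions for two distinct ordinals $\beta,\beta'$ are compatible.

Take a common extension that decides a depth $m>n$ separating the reals indexed by $u\cup\{\beta,\beta'\}$, and also decides $\pi(u\cup\{\beta,\beta'\},m)$. The decided pattern is the required $q$.

*Step 4: a perfect cube.* Start with any $p_0\in\Gamma_1$. Obtain $p_{j+1}\in\Gamma_{2^{j+1}}$ from $p_j$ by doubling each of its columns in turn. Index the columns of $p_j$ by binary strings of length $j$, in lexicographic order. If we keep one of the two columns $s^\frown0,s^\frown1$ of $p_{j+1}$ for each $s$, and truncate, we recover $p_j$.

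The finite block sequences recorded by the $p_j$ therefore have a union $X\in V$. For $z\in2^\omega$, let $\rho(z)$ be the union of the strings in column $z{\restriction}j$ of $p_j$. Then $\rho$ is a continuous injection.

Fix binary strings $s_0<\dots<s_{d-1}$ of a common length $j_0$, and put $\rho_i(z)=\rho(s_i{}^\frown z)$. For $z\in\Delta$ and $j\ge j_0$, consider the pair recorded by $p_j$ at the columns $((s_i{}^\frown z_i){\restriction}j)_{i<d}$. These pairs cohere, and define $(w(z),h(z))$ continuously in $z$.

Each $p_j$ is forced by some condition to be an actual pattern, so its entries give nodes of $S$. Hence $((\rho_i(z_i))_{i<d},X,w(z),h(z))\in[S]$ for every $z$. Thus $X\preceq X_0$ and $\Phi(X)$ holds. ∎

## 5. Localization and the proof of Theorem A

Corollary 3.3 concerns analytic sets, so it does not directly apply to $\Phi$. We use the following principle instead.

**Proposition 5.1.** *Let $\varphi$ be a $\Sigma^1_2$ formula with real parameters. Suppose that, in $V$ and in every forcing extension, $\{X:\varphi(X)\}$ is dense and downward closed in $(E^{[\infty]},\preceq)$. Then for every $(p^+)$-family $\mathcal H$ and $X_0\in\mathcal H$, some $X\in\mathcal H{\restriction}X_0$ satisfies $\varphi$.*

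*Proof.* By Lemma 2.1 we may assume that $\mathcal H$ is a $(p^+)$-filter $\mathcal F$. It then suffices to find any member of $\mathcal F$ satisfying $\varphi$.

Let $\mathbb L$ be the following Laver-type forcing, ordered by inclusion. A condition is a tree $L\subseteq E^{[<\infty]}$ with a *stem*, comparable with all its nodes. For every $\vec x\in L$ extending the stem, the set $\{v:\vec x^\frown v\in L\}$ must contain $\langle X\rangle$ for some $X\in\mathcal F$. The *generic sequence* is the union of the stems in the generic filter.

We use the rank analysis of Baumgartner and Dordal [BD]. Let $O\subseteq\mathbb L$ be dense open. Give rank $0$ to the stems of members of $O$. Recursively, give a still unranked $\vec x$ rank $\beta>0$ if $\{v:\vec x^\frown v\text{ has rank}<\beta\}$ is positive.

Every $\vec x$ receives a rank. Indeed, if $\vec y$ is unranked, then $\{v:\vec y^\frown v\text{ is ranked}\}$ is not positive. So an unranked $\vec x$ is the stem of a condition all of whose nodes extending $\vec x$ are unranked. That condition has no extension in $O$, a contradiction.

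**Claim.** *Let $N$ be a transitive model of enough of ZFC in which $\mathcal F'$ is a $(p^+)$-filter, with associated forcing $\mathbb L'$. Suppose that, in the ambient universe, only countably many dense open subsets of $\mathbb L'$ belong to $N$. Let $Y\preceq^*X$ for all $X\in\mathcal F'$, and let $L\in\mathbb L'$ have stem $\vec s$. Then II has a strategy in $G[Y]$ such that, for every outcome $Z$, the sequence $\vec s^\frown Z$ comes from an $N$-generic filter containing $L$.*

To prove this, note that every positive set in $N$ is, in $N$, asymptotic below a member of $\mathcal F'$. By $\Pi^1_1$ absoluteness, it really is asymptotic below $Y$.

Enumerate the dense open sets in $N$ as $O_0,O_1,\dots$. Player II constructs $L=L_0\supseteq L_1\supseteq\cdots$ in phases. At the start of phase $k$, the current sequence, namely $\vec s$ followed by her moves, is the stem of $L_k$.

While the current sequence $\vec x$ has nonzero $O_k$-rank, the set of $v$ such that $\vec x^\frown v$ lies in $L_k$ and has smaller rank is a positive set in $N$. So II can answer any move of I with such a $v$. After finitely many moves, $\vec x$ is the stem of some $L'\in O_k$. She then puts $L_{k+1}=L_k\cap L'\in O_k$. The $L_k$ generate an $N$-generic filter, and in particular the lengths of their stems tend to infinity. This proves the claim.

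We apply the claim twice. First, let $V[g]$ be an extension in which $\mathcal F$ and $\mathcal P(\mathbb L)^V$ are countable. There, choose a $\preceq^*$-lower bound $Y$ of $\mathcal F$. By density we may assume $\varphi(Y)$. Apply the claim with $N=V$ and $L=E^{[<\infty]}$. It gives a $V$-generic $G\subseteq\mathbb L$ whose generic sequence $Z$ satisfies $Z\preceq Y$. So $\varphi(Z)$ holds in $V[g]$, and by Shoenfield absoluteness it holds in $V[G]$. Hence some $L\in\mathbb L$ forces that the generic sequence satisfies $\varphi$. Let $\vec s$ be its stem.

Second, in $V$, take a countable $M\prec H_\theta$, for large $\theta$, containing $\mathcal F$, $L$ and the parameters of $\varphi$. Let $N$ be its transitive collapse. The collapse sends $\mathcal F$ to $\mathcal F\cap M$ and fixes $L$. Choose a $\preceq^*$-lower bound $Y\in\mathcal F$ of $\mathcal F\cap M$.

By Theorem B, the strategy given by the claim has an outcome $Z\in\mathcal F$. The corresponding generic extension of $N$ satisfies $\varphi(\vec s^\frown Z)$. Since $\Sigma^1_2$ statements are upward absolute, $\varphi(\vec s^\frown Z)$ holds in $V$. Downward closure gives $\varphi(Z)$. ∎

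**Proof of Theorem A.** Pull $\mathbb A$ back along homeomorphic embeddings $2^\omega\to Q_i$, so that we are in the setting of Section 4. Proposition 4.2 is a theorem of ZFC, so it holds in every forcing extension. By Proposition 5.1, some $X\in\mathcal H{\restriction}X_0$ satisfies $\Phi$.

Restrict the witnessing functions to a basic clopen box on which the type of the certificate is constant. We obtain a product $P$ of compact perfect sets, and certificates for $(t,X)$ that all have one type and depend continuously on $t\in P$.

In type (I), call them $\sigma_t$. By compactness, $\sigma(\vec x)=\max_{t\in P}\sigma_t(\vec x)$ is finite. Every $\sigma$-sparse sequence is $\sigma_t$-sparse for all $t\in P$, so (1) holds.

In type (II), call them $T_t$, and fix an enumeration of $E^\times\times2$. Player II maintains a node $(\vec x,s)\in T_t$, starting with $(\emptyset,\emptyset)$. When I plays $Y\preceq X$, she takes the first $(v,\varepsilon)$ such that $v\in\langle Y\rangle$ and $(\vec x^\frown v,s^\frown\varepsilon)\in T_t$, and plays $v$. This strategy plays into $\mathbb A_t$. Each move is determined by finitely many clopen conditions on $t$ and on I's moves, so (2) holds. ∎

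## 6. Infinitely many parameters

Assume $|K|>2$. Let $\operatorname{osc}(v)$ be the number of changes in the sequence of nonzero coefficients of $v$. As in [LNPS], the values of $\operatorname{osc}$ on any $\langle X\rangle$ contain arbitrarily long intervals. Indeed, in $\sum_{i\le n}\lambda_ix_i$ we can choose the nonzero scalars successively so as to create or avoid a change at each of the $n$ junctions.

Enumerate the finite square $0$–$1$ matrices, including the empty one, as $(m_j)_{j\in\omega}$. Put $m(v)=m_j$, where $2^j$ is the largest power of $2$ dividing $\operatorname{osc}(v)+1$. Then $m(\lambda v)=m(v)$ for $\lambda\ne0$, and $m$ takes every value on every $\langle X\rangle$.

Let $\Omega=(2^\omega)^\omega$. For $t\in\Omega$, let $t[k]$ be the matrix $(t_i(j))_{i,j<k}$. Write $t\sim_kt'$ if $t_i=t'_i$ for all $i\ge k$. The $\sim_k$-saturation of a set $C$ is denoted $\operatorname{Sat}_k(C)$. If $C$ is clopen, so is $\operatorname{Sat}_k(C)$, because coordinate projections of $\Omega$ are open and closed maps.

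Define clopen sets $C_v\subseteq\Omega$ by reading $v$ from right to left. If the support of $v$ is a singleton, put $C_v=\emptyset$. If $v=ae_k+w$ with $a\ne0$, $w\neq0$ and $k<\min w$, put
$$C_v=C_w\cup\bigl(\{t:t[k]=m(w)\}\setminus\operatorname{Sat}_k(C_w)\bigr).$$
The added set is empty unless $m(w)$ is a $k\times k$ matrix.

**Lemma 6.1.**

(a) *If $t\in C_{y_n}$ for every term of a block sequence $Y$, then $t\in C_v$ for every $v\in\langle Y\rangle$.*

(b) *If $k=\min v$, $t,t'\in C_v$ and $t\sim_kt'$, then $t[k]=t'[k]$.*

(c) *For every $X$ and every product $P\subseteq\Omega$ of perfect sets, there are $v,v'\in\langle X\rangle$ with $P\cap C_v\ne\emptyset$ and $P\setminus C_{v'}\ne\emptyset$.*

*Proof.* (a) By induction, $C_{\lambda w}=C_w$ for $\lambda\ne0$, and $C_w\subseteq C_{u+w}$ for $u<w$. Hence $C_v\supseteq C_{y_n}$, where $y_n$ is the last term used in $v$.

(b) Use induction on the size of the support. The first case is vacuous, so write $v=ae_k+w$. If $t,t'\in C_w$, then $t\sim_{\min w}t'$, and the induction hypothesis gives $t[\min w]=t'[\min w]$. If both lie in the added set, then $t[k]=m(w)=t'[k]$. The mixed case is impossible, because the added set misses $\operatorname{Sat}_k(C_w)$.

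(c) To find $v'$, take $t,t'\in P$ differing exactly in coordinate $0$. Choose $v'\in\langle X\rangle$ with $\min v'$ so large that $t[\min v']\ne t'[\min v']$. By (b), $C_{v'}$ cannot contain both points.

To find $v$, take any $x\in\langle X\rangle$, and let $ae_k$ be its last term. Now take $t,t'\in P$ differing exactly in coordinate $k$. Then $t[k]=t'[k]$. Choose $w\in\langle X\rangle$ with $m(w)=t[k]$ such that $l=\min w$ satisfies $l>k$ and $t_k{\restriction}l\ne t'_k{\restriction}l$.

Suppose both $t$ and $t'$ lie in $\operatorname{Sat}_k(C_w)$. Take $s,s'\in C_w$ with $s\sim_kt$ and $s'\sim_kt'$. Then $s\sim_ls'$, but $s[l]$ and $s'[l]$ differ in row $k$. This contradicts (b). So one of $t,t'$ belongs to $C_{ae_k+w}\subseteq C_{x+w}$. Take $v=x+w$. ∎

**Proof of Theorem C.** Let
$$\mathbb A=\{(t,Y):t\notin C_{y_0}\}.$$
This set is clopen. Fix $X$ and $P$. Every nonempty relatively open subset of $P$ contains a product of perfect sets. So by Lemma 6.1(c), for each $n$, the sets
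$$\bigcup_{v\in\langle X/n\rangle}(P\cap C_v)\qquad\text{and}\qquad\bigcup_{v\in\langle X/n\rangle}(P\setminus C_v)$$
are dense and open in $P$. By the Baire category theorem, some $t$ belongs to all of them.

Whatever I plays first in $F[X]$, II can answer with a vector $v$ such that $t\notin C_v$. Thus I has no strategy for playing out of $\mathbb A_t$.

There is also $Y\preceq X$ with $t\in C_{y_n}$ for all $n$. If I opens $G[X]$ with $Y$, then by Lemma 6.1(a) the outcome lies outside $\mathbb A_t$. Thus II has no strategy for playing into $\mathbb A_t$.

For $\mathbb R^\omega$, pull $\mathbb A$ back coordinatewise along a Borel injection $\mathbb R\to2^\omega$. The image of each perfect set is an uncountable Borel set, and so contains a perfect set. The property therefore transfers. ∎

**Proof of Theorem D(3).** Let $g\in\Omega$ list countably many of the generic Sacks reals, along a fixed ground model sequence of distinct coordinates. Put $A=\{v:g\notin C_v\}$.

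Let $X\in V$ and $n\in\omega$. By Lemma 6.1(c), and since the $C_v$ are clopen, it is dense to force $g\in C_v$ for some $v\in\langle X/n\rangle$. It is also dense to force $g\notin C_{v'}$ for some $v'\in\langle X\rangle$. So in the extension $A$ meets $\langle X\rangle$ and, by Lemma 6.1(a), is not asymptotic below $X$.

Both properties pass upwards from members of $\mathcal F$ to members of $\overline{\mathcal F}$. Hence $\overline{\mathcal F}$ is not full. ∎

## 7. Preservation

In a proper extension, every countable subset of $\mathcal F$ is covered by a countable ground model subset of $\mathcal F$. So $\overline{\mathcal F}$ is a $(p)$-filter, and only fullness needs proof.

**Proof of Theorem D(1).** We use two standard consequences of fusion for a finite power $\mathbb S^d$ of Sacks forcing (see [Ba]): it is proper, and it has continuous reading of names. Thus, given a name $\dot A$ for a subset of $E^\times$, any condition has an extension $Q=\prod_{i<d}Q_i$ forcing $\dot A=f(\dot g)$. Here $f:Q\to\mathcal P(E^\times)$ is continuous and $\dot g$ is the generic tuple.

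Apply Theorem A to $\{(t,Y):t\in Q,\ y_0\in f(t)\}$. After passing to a tail in case (1), we obtain a condition $P\subseteq Q$ and $X\in\mathcal F$ such that one of the following holds:

- $f(t)$ misses $\langle X\rangle$ for all $t\in P$;
- $f(t)$ is asymptotic below $X$ for all $t\in P$.

Both statements are $\mathbf\Pi^1_1$, so $P$ forces the corresponding statement about $\dot A$. ∎

**Proof of Theorem D(2).** We adapt the Blass–Shelah argument for P-points [BS]. We use the following standard facts about a countable support iteration $(\mathbb P_\alpha)_{\alpha\le\delta}$ of proper forcings [Ab, Go].

- Each $\mathbb P_\alpha$ is proper, and no new reals appear at stages of uncountable cofinality.
- At a limit stage, a condition belongs to the generic filter if all its proper restrictions do.
- *Extension lemma.* Let $M\prec H_\theta$ be countable and contain the iteration and $\alpha<\beta$. Suppose $q\in\mathbb P_\alpha$ is $M$-generic and forces that $\dot s\in\mathbb P_\beta\cap M$ and $\dot s{\restriction}\alpha\in\dot G_\alpha$. Then some $M$-generic $q'\in\mathbb P_\beta$ with $q'{\restriction}\alpha=q$ forces $\dot s\in\dot G_\beta$.

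Proceed by induction on $\delta$. Successor stages are immediate, and stages of uncountable cofinality follow by absoluteness. So let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$. Write $G$ for the generic filter on $\mathbb P_\delta$ and $G_n$ for its restriction to $\mathbb P_{\delta_n}$. Put
$$R_n=\{r\in\mathbb P_\delta:r{\restriction}\delta_n\in G_n\}.$$

Suppose $p$ forces that $\dot A$ is asymptotic below no member of $\mathcal F$. It suffices to find $X\in\mathcal F$ and a condition forcing both $p\in G$ and $\dot A\cap\langle X\rangle=\emptyset$.

In $V[G]$, call a finite set $a\subseteq E^\times$ *good* if for every $X\in\mathcal F$ there is $Y\preceq X$ with $\langle a\cup Y\rangle\cap A=\emptyset$. Here sequences are identified with their sets of terms. If $a$ is good, then $\langle a\rangle$ misses $A$, and every finite subset of $\langle a\rangle$ is good. Say that $r\in\mathbb P_\delta$ *accepts* $a$ if it forces over $V$ that $a$ is good. Thus $p$ accepts $\emptyset$.

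**Claim 1.** *In $V[G]$, if $a$ is good and $X\in\mathcal F$, there is $Y\preceq X$ such that $a\cup(Y{\restriction}k)$ is good for all $k$.*

For each finite $b$ that is not good, choose a witness $X_b\in\mathcal F$. Take $X'\in\mathcal F{\restriction}X$ that is $\preceq^*$-below every $X_b$, and then $Y\preceq X'$ with $\langle a\cup Y\rangle\cap A=\emptyset$. If $b=a\cup(Y{\restriction}k)$ were not good, a tail of $Y$ would contradict the choice of $X_b$. This proves Claim 1.

An *$(r,a,Y)$-chain* is a sequence $r\ge r_0\ge r_1\ge\cdots$ in $\mathbb P_\delta$ such that $r_k$ accepts $a\cup(Y{\restriction}k)$ for every $k$.

**Claim 2.** *In $V[G_n]$, if $r\in R_n$ accepts $a$, there is an $(r,a,Y)$-chain in $R_n$ for some $Y\in\mathcal F$.*

Extend $G_n$ to a generic $G$ containing $r$. In $V[G]$, choose a decreasing sequence in $G$ below $r$ such that every good set is accepted by some term. By properness, its terms lie in a set $B\in V$ that is countable in $V$.

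Let $\mathbb D$ be the set of $Y$ for which there is an $(r,a,Y)$-chain in $B\cap R_n$. This is an analytic set coded in $V[G_n]$. It is downward closed, by passing to subsequences of chains. By Claim 1, in $V[G]$ it has a member below each $X\in\mathcal F$. By $\Sigma^1_1$ absoluteness, the same holds in $V[G_n]$.

By the induction hypothesis, Corollary 3.3 applies to $\overline{\mathcal F}$ in $V[G_n]$. So $\mathbb D$ meets $\overline{\mathcal F}$, and hence meets $\mathcal F$. This proves Claim 2.

Fix in $V$ a $(p,\emptyset,Y_0)$-chain with $Y_0\in\mathcal F$. Take a countable $M\prec H_\theta$ containing this chain, $Y_0$, $p$, $\dot A$, $\mathcal F$, $(\delta_n)$ and the iteration. Choose $X=(x_i)\in\mathcal F{\restriction}Y_0$ that is $\preceq^*$-below every member of $\mathcal F\cap M$.

We construct $M$-generic conditions $q_n\in\mathbb P_{\delta_n}$ with $q_{n+1}{\restriction}\delta_n=q_n$, and $\mathbb P_{\delta_n}$-names for $p_n,l_n,Y_n$, so that $q_n$ forces the following.

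1. $p_n\in R_n\cap M$, $l_n\ge n$, $Y_n\in\mathcal F\cap M$, and $p_n\le p_{n-1}$ if $n>0$.
2. $p_n$ accepts $X{\restriction}l_n$, and $M[G_n]$ contains a $(p_n,X{\restriction}l_n,Y_n)$-chain in $R_n$.
3. $x_i\in\langle Y_n\rangle$ for all $i\ge l_n$.

Start with trivial $q_0$, $p_0=p$ and $l_0=0$.

Given stage $n$, work in $V[G_n]$ with $q_n\in G_n$. Let $(r_k)\in M[G_n]$ be the chain from (2), and put $a_k=(X{\restriction}l_n)\cup(Y_n{\restriction}k)$. By Claim 2 at stage $n+1$, for each $k$ we can choose $Z_k\in\mathcal F$ and $s_k\le r_k{\restriction}\delta_{n+1}$ in $\mathbb P_{\delta_{n+1}}/G_n$ such that $s_k$ forces that there is an $(r_k,a_k,Z_k)$-chain in $R_{n+1}$.

Take a $\preceq^*$-lower bound $Z^*\in\mathcal F$ of the $Z_k$, and choose $f$ with $Z^*/f(v)\preceq Z_{\max v+1}$ for all $v$. Proposition 3.1, applied to $\overline{\mathcal F}$ below $Z^*$, gives $Z=(z_j)\in\overline{\mathcal F}$ with
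$$Z/\max z_j\ \preceq\ Z_{\max z_j+1}\qquad\text{for all }j.$$
By elementarity, all these choices can be made in $M[G_n]$. Since $q_n$ is $M$-generic, $M[G_n]\cap V=M$. So $Z$ lies above a member of $\mathcal F\cap M$, and therefore $X\preceq^*Z$.

Choose $l\ge l_n$ such that $x_i\in\langle Z\rangle$ for all $i\ge l$, and put $k=\max x_l+1$. Since $\max x_l=\max z_j$ for some $j$, we have $x_i\in\langle Z_k\rangle$ for all $i>l$. For $l_n\le i\le l$, we have $x_i\in\langle Y_n\rangle$ and $\max x_i<k$, so $x_i\in\langle Y_n{\restriction}k\rangle$. Thus $X{\restriction}(l+1)\subseteq\langle a_k\rangle$.

Put $p_{n+1}=r_k$, $l_{n+1}=l+1$ and $Y_{n+1}=Z_k$. These objects and $s_k$ belong to $M$. Apply the extension lemma to $q_n$ and a name for $s_k$ to obtain $q_{n+1}$. Properties (1) and (3) hold by construction.

For (2), $r_k$ accepts $X{\restriction}l_{n+1}$, and every $(r_k,a_k,Z_k)$-chain is a $(p_{n+1},X{\restriction}l_{n+1},Y_{n+1})$-chain. Such a chain exists in $R_{n+1}$ because $s_k\in G_{n+1}$. By elementarity, one belongs to $M[G_{n+1}]$. This completes the construction.

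Let $q=\bigcup_nq_n$, and suppose $q\in G$. For $m\ge n$ we have $p_m\le p_n$ and $p_m{\restriction}\delta_m\in G_m$. Hence every $p_n$ belongs to $G$. In particular $p\in G$, and every $X{\restriction}l_n$ is good. Since $l_n\to\infty$, the set $\langle X\rangle$ misses $A$, as required.

The assertion about iterated Sacks forcing follows by applying D(1), with $d=1$, in each intermediate model. ∎

## References

[Ab] U. Abraham, Proper forcing, in *Handbook of Set Theory*, Springer, 2010.

[Ba] J. E. Baumgartner, Sacks forcing and the total failure of Martin's axiom, *Topology Appl.* 19 (1985), 211–225.

[BD] J. E. Baumgartner and P. Dordal, Adjoining dominating functions, *J. Symbolic Logic* 50 (1985), 94–101.

[BS] A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin–Keisler ordering may be downward directed, *Ann. Pure Appl. Logic* 33 (1987), 213–243.

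[dR] N. de Rancourt, Ramsey theory without pigeonhole principle and the adversarial Ramsey principle, *Trans. Amer. Math. Soc.* 373 (2020), 5025–5056.

[Go] M. Goldstern, Tools for your forcing construction, in *Set Theory of the Reals*, Israel Math. Conf. Proc. 6 (1993), 305–360.

[Je] T. Jech, *Set Theory*, third edition, Springer, 2003.

[Ka] J. K. Kawach, Parametrized Ramsey theory of infinite block sequences of vectors, *Ann. Pure Appl. Logic* 172 (2021), 102984.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KS] W. Kubiś and S. Shelah, Analytic colorings, arXiv:math/0212026.

[LNPS] C. Laflamme, L. Nguyen Van Thé, M. Pouzet and N. Sauer, Partitions and indivisibility properties of countable dimensional vector spaces, *J. Combin. Theory Ser. A* 118 (2011), 67–77.

[Ro] C. Rosendal, An exact Ramsey principle for block sequences, *Collect. Math.* 61 (2010), 25–36.

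[Sh] S. Shelah, Borel sets with large squares, *Fund. Math.* 159 (1999), 1–50.

[S1] I. B. Smythe, A local Ramsey theory for block sequences, *Trans. Amer. Math. Soc.* 370 (2018), 8859–8893.

[S2] I. B. Smythe, Filters on a countable vector space, *Fund. Math.* 260 (2023), 41–58.

[S3] I. B. Smythe, Parametrizing the Ramsey theory of vector spaces I: Discrete spaces, arXiv:2108.00544.

[Z1] Y. Y. Zheng, Selective ultrafilters on FIN, *Proc. Amer. Math. Soc.* 145 (2017), 5071–5086.

[Z2] Y. Y. Zheng, *Parametrizing topological Ramsey spaces*, PhD thesis, University of Toronto, 2018.
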